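\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}

\title{A short proof of the cascading exclusion inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a set built symmetrically from an i.i.d.\ sample with law $\mu$. Chatterjee, Diaconis and Holmes bounded the mean squared error of the leave-one-out estimate of $\mu(A)$ in terms of how much the set changes when one or two observations are excluded. This note proves their theorem in a few lines, with no lemmas. By symmetry, the estimator in one factor of the squared error can be replaced by its last summand. The other factor is then compared with a quantity that does not involve the last observation. The argument also divides one of the three constants in the theorem by four and another by two.
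\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}
Let $X_1,\ldots,X_n$ be independent draws from an unknown distribution $\mu$. How likely is the next draw to be a value not yet seen? The Good--Turing answer \cite{good} is the fraction of observations that differ from all the others. For points in $\R^d$, how likely is the next draw to fall outside the convex hull of the sample? An identity of Efron \cite{efron} suggests the fraction of observations that lie outside the hull of the others.

In both problems the sample determines a set, and the measure of the set is estimated by letting each observation in turn stand in for a new draw. Chatterjee, Diaconis and Holmes \cite{cdh} proved one inequality that controls all estimates of this kind, and named the idea \emph{cascading exclusion}. They applied it to species, volumes, partial orders, coincidences and prediction sets. Our purpose is to give that inequality a simpler proof.

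\subsection{The general setting}
The framework is that of \cite{cdh}. Fix a measurable space $(S,\mathcal S)$. A map $A:S^m\to 2^S$ is called measurable if $\{(x,y)\in S^m\times S: y\in A(x)\}$ is a measurable set, and symmetric if $A(x)$ does not depend on the order of the coordinates of $x$. For a sample $X=(X_1,\ldots,X_n)$, write $X^{(i)}$ for the list with $X_i$ removed. For $i<n$, write $X^{(i,n)}$ for the list with both $X_i$ and $X_n$ removed.

\begin{thm}\label{main}
Suppose that $n\ge3$, that $X_1,\ldots,X_n$ are i.i.d.\ with law $\mu$ on $S$, and that $A$, $A'$, $A''$ are symmetric measurable maps into $2^S$ from $S^n$, $S^{n-1}$, $S^{n-2}$ respectively. Put
\begin{align*}
\theta&:=\E\bigl[\mu(A'(X^{(n)}))\bigl(1-\mu(A'(X^{(n)}))\bigr)\bigr],\\
\delta'&:=\E\bigl[\mu\bigl(A(X)\,\Delta\,A'(X^{(n)})\bigr)\bigr],\\
\delta''&:=\E\bigl[\mu\bigl(A'(X^{(n)})\,\Delta\,A''(X^{(n-1,n)})\bigr)\bigr].
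\end{align*}
Then the leave-one-out error
\[
W:=\frac1n\sum_{i=1}^n 1_{\{X_i\in A'(X^{(i)})\}}-\mu(A(X))
\]
satisfies
\begin{equation}\label{new}
\E(W^2)\le 2\delta'+\frac{(n-1)\delta''}{n}+\frac{\theta}{n}.
\end{equation}
\end{thm}

The main theorem of \cite[Theorem 1.1]{cdh} has the same hypotheses and the conclusion
\begin{equation}\label{old}
\E(W^2)\le 2\delta'+\frac{4(n-1)\delta''}{n}+\frac{2\theta}{n},
\end{equation}
so it is contained in Theorem \ref{main}.

The complete proof is in Appendix \ref{proof1} and can be read at once. The idea is that $W$ is a symmetric function of the sample, so it has the same inner product with the estimator as with the estimator's last summand. Once centered, that summand is orthogonal to every function of $X_1,\ldots,X_{n-1}$. It therefore remains only to see how much $W$ changes when $X_n$ is taken out of it. The change has three parts, one for each term of \eqref{new}.

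The same first step gives a bound that makes no use of $A''$.

\begin{thm}\label{second}
With the notation of Theorem \ref{main}, put
\[
\rho:=\E\bigl[\mu\bigl(A'(X^{(n)})\,\Delta\,A'(X^{(n-1)})\bigr)\bigr].
\]
Then
\[
\E(W^2)\le 2\delta'+\frac{(n-1)\rho}{2n}+\frac\theta n\le\Bigl(3-\frac1n\Bigr)\delta'+\frac\theta n.
\]
\end{thm}

This is proved in Appendix \ref{proof2}. It strengthens \cite[Theorem 1.2]{cdh}, where the two bounds are $2\delta'+4(n-1)\rho/n+2\theta/n$ and $(10-8/n)\delta'+2\theta/n$.

Section \ref{apps} records the resulting constants in several examples from \cite{cdh}, compares the argument with earlier proofs, and credits its sources. Appendix \ref{constants} shows that the terms $\theta/n$ and $2\delta'$ in \eqref{new} cannot be reduced one at a time.

\section{Applications}\label{apps}
\subsection{Unseen species, up-sets and coincidences}
Attach to each $x\in S$ a set $N(x)\subseteq S$, in such a way that $N:S\to 2^S$ is measurable. Three choices are of interest. With $N(x)=\{x\}$ on a countable space, the complement of $\bigcup_j N(X_j)$ is the set of unseen species. With $N(x)=\{y:x\preceq y\}$ in a partially ordered set, the union is the up-set generated by the sample. With $N(x)$ the ball of radius $r$ about $x$ in a separable metric space, the union is the set of points within distance $r$ of the sample.

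\begin{cor}\label{unions}
Let $U_n$ be the number of $i\le n$ such that $X_i\in N(X_j)$ for some $j\ne i$. For $n\ge3$,
\[
\E\biggl[\biggl(\frac{U_n}{n}-\mu\Bigl(\bigcup_{j=1}^nN(X_j)\Bigr)\biggr)^2\biggr]\le\Bigl(\frac3e+\frac14\Bigr)\frac1{n-1}<\frac{1.36}{n-1}.
\]
\end{cor}
\begin{proof}
Let $A$ and $A'$ send a list to the union of the sets attached to its entries, and put $q(y):=\mu\{x:y\in N(x)\}$. A point lies in $A(X)\,\Delta\,A'(X^{(n)})$ exactly when it belongs to $N(X_n)$ and to no earlier $N(X_j)$. Since $q(1-q)^{n-1}$ is largest at $q=1/n$,
\[
\delta'=\int q(1-q)^{n-1}\,d\mu\le\frac1{n-1}\Bigl(1-\frac1n\Bigr)^n\le\frac1{e(n-1)}.
\]
Apply Theorem \ref{second} with $\theta\le\frac14$.
\end{proof}

\subsubsection{Literature review}
The bounds stated in \cite{cdh} for the three examples are $5/(n-2)$, $(6/e+1/2)/n$ and $7/n$. For species alone, the bound $1/n$ of Robbins \cite{robbins} is better than Corollary \ref{unions}. Maurer \cite{maurer} studies the metric case. Feldman, Kale, Raman, Talwar and Tewari \cite{feldman} obtain the rate $O(1/n)$ for arbitrary $N$ on a countable space.

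\subsection{Convex hulls}
Take $S=\R^d$, and let $V_n$ be the number of $i$ with $X_i\notin\conv(X^{(i)})$. When the sample points are distinct, this is the number of vertices of their hull. The next bound is about half of the bound $(6d+7)/n$ in \cite{cdh}, and uses the same estimate of $\delta'$.

\begin{cor}
For $n\ge3$ and $D_n:=1-\mu(\conv(X))$,
\[
\E\biggl[\biggl(\frac{V_n}{n}-D_n\biggr)^2\biggr]\le\frac{3d+13/4}{n}.
\]
\end{cor}
\begin{proof}
Let $A$ and $A'$ send a list to the complement of its convex hull. By Carath\'eodory's theorem, any $y\in\conv(X)$ is a convex combination of at most $d+1$ entries of $X$. Hence $y\notin\conv(X^{(i)})$ for at most $d+1$ indices $i$. Integrating over $y$, taking expectations and using symmetry gives $n\delta'\le d+1$. Apply Theorem \ref{second} with $\theta\le\frac14$.
\end{proof}

\subsection{Connection to earlier proofs}
The proof of \eqref{old} in \cite{cdh} places a third quantity, the average $\frac1n\sum_i\mu(A'(X^{(i)}))$, between the estimator and its target. One lemma bounds the distance from this average to the estimator, by expanding a square and decoupling each pair of summands. A second lemma bounds its distance to the target. The two are joined by $(a+b)^2\le2a^2+2b^2$. A version for metric balls, due to Chatterjee, appears in \cite{maurer}. Yi \cite{yi} uses the same splitting, with finer covariance estimates, for neighborhoods of the values seen exactly $k$ times.

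Our proof keeps two ingredients of \cite{cdh}: the indicators formed with $A''$, and the orthogonality of a centered summand to functions of the other observations. It applies symmetry to the whole error before anything is estimated. As a result the intermediate average, both lemmas, the expansion of the square and the recombination are no longer needed.

An older line of work begins with Rogers and Wagner \cite{rw} and Devroye and Wagner \cite{dw}. In the form given by Bousquet and Elisseeff \cite[Lemma 9]{be}, and applied to random sets in \cite[Theorem 5.1]{feldman}, it yields
\begin{equation}\label{bebound}
\E(W^2)\le3\delta'+\frac1{2n}.
\end{equation}
That argument also expands the square, and compares the resulting terms with the help of additional independent observations. The bound \eqref{bebound} already gives the two corollaries above with $\frac1{2n}$ in place of the contribution $\frac1{4n}$ of $\theta$. It does not imply \eqref{old}, since it has a larger coefficient of $\delta'$ and gains nothing when $\theta$ is small. On the other hand, Theorem \ref{second} implies \eqref{bebound}.

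The lemma of Bousquet and Elisseeff allows bounded losses, and so do our proofs. One may replace the indicators of the sets by functions with values in $[0,1]$, the measures of symmetric differences by $L^1(\mu)$ distances, and $\theta$ by the expected conditional variance of the last summand given $X^{(n)}$, which is still at most $\frac14$.

\subsection{Connection to the cavity method}
Our first step is a known device from other subjects. In the cavity method for spin glasses, Talagrand \cite[Chapter 1]{talagrand} computes the second moment of an overlap by using symmetry between sites to replace one factor by the contribution of the last spin, which is then decoupled from the rest. Stein's method \cite{stein} treats $\E[Wf(W)]$ in a similar way, and Chatterjee \cite{chatterjee} uses it to bound variances. What is offered here is the observation that this device, applied directly to the leave-one-out error, proves the whole of \eqref{old}. We do not know of an earlier proof along these lines.

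\appendix
\section{Appendix}
\subsection{Proof of Theorem \ref{main}}\label{proof1}
Put $M:=\mu(A(X))$ and $K_i:=1_{\{X_i\in A'(X^{(i)})\}}$, so that $W=\frac1n\sum_iK_i-M$. Also put
\[
L:=\mu(A'(X^{(n)})),\qquad J_i:=1_{\{X_i\in A''(X^{(i,n)})\}}\quad(i<n).
\]
Neither $L$ nor any $J_i$ involves $X_n$, and given $X^{(n)}$ the variable $K_n$ is Bernoulli with mean $L$. Since the sample is i.i.d.\ and $|\mu(B)-\mu(C)|\le\mu(B\,\Delta\,C)$, the definitions give
\[
\E[(K_n-L)^2]=\theta,\qquad \E|K_i-J_i|=\delta'',\qquad \E|L-M|\le\delta'.
\]

Interchanging $X_i$ and $X_n$ fixes $W$ and turns $K_i$ into $K_n$, so $\E(WK_i)=\E(WK_n)$ for every $i$. As $|W|\le1$,
\begin{equation}\label{step}
\E(W^2)=\E[W(K_n-M)]\le\E[W(K_n-L)]+\delta'.
\end{equation}
Now let $V:=\frac1n(J_1+\cdots+J_{n-1}+L)-L$. This is a function of $X^{(n)}$, so $\E[V(K_n-L)]=0$, and
\[
W-V=\frac{K_n-L}{n}+\frac1n\sum_{i<n}(K_i-J_i)+(L-M).
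\]
Multiply by $K_n-L$ and take expectations. As $|K_n-L|\le1$,
\[
\E[W(K_n-L)]\le\frac\theta n+\frac{(n-1)\delta''}{n}+\delta'.
\]
Together with \eqref{step}, this is \eqref{new}.\qed

\subsection{Proof of Theorem \ref{second}}\label{proof2}
Keep $M$, $K_i$ and $L$ as above. Inequality \eqref{step} made no use of $A''$. Since $\E[L(K_n-L)]=0$,
\[
\E[W(K_n-L)]=\frac\theta n+\frac1n\sum_{i<n}\E[K_i(K_n-L)]+\E[(L-M)(K_n-L)],
\]
and the last term is at most $\delta'$. Let a star indicate that $X_n$ has been replaced by a copy independent of $X$. Given $X^{(n)}$, the pairs $(K_i,K_n)$ and $(K_i^*,K_n^*)$ are i.i.d., and $K_n$ has mean $L$. So for $i<n$,
\[
\E[K_i(K_n-L)]=\tfrac12\E[(K_i-K_i^*)(K_n-K_n^*)]\le\tfrac12\E|K_i-K_i^*|=\tfrac12\rho.
\]
With \eqref{step}, this proves the first inequality. For the second, note as in \cite{cdh} that each of $A'(X^{(n)})$ and $A'(X^{(n-1)})$ differs from $A(X)$ by a set of expected measure $\delta'$. Hence $\rho\le2\delta'$.\qed

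\subsection{A remark on the constants}\label{constants}
Fix $n\ge3$. Let $S=\{0,1\}$ with $\mu(\{1\})=p\in(0,1)$, and let $A'$ and $A''$ be identically $\{1\}$. Then $\delta''=\rho=0$ and $\theta=p(1-p)$.

If $A$ is also identically $\{1\}$, then $\delta'=0$ and $W$ is the error of a binomial proportion, so $\E(W^2)=\theta/n$. Thus the coefficient of $\theta/n$ in \eqref{new} cannot be lowered, whatever the other two coefficients are.

Next change $A$ at a single point, by setting $A(0,\ldots,0)=S$. Then $\delta'=(1-p)^{n+1}$. On the sample $(0,\ldots,0)$ the value of $W$ changes from $-p$ to $-1$, and elsewhere it is as before. Therefore
\[
\E(W^2)=\frac\theta n+(1-p)^n(1-p^2)=\frac\theta n+(1+p)\delta'.
\]
Letting $p\to1$ shows that, with the term $\theta/n$ kept as it is, the coefficient $2$ of $\delta'$ cannot be lowered either. We make no claim that the coefficient of $\delta''$ is optimal.

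\end{document}
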